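\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{cor}[theorem]{{\sc Corollary}}
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\newtheorem{prop}[theorem]{{\sc Proposition}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{{\sc Remark}}
\theoremstyle{definition}
\newtheorem{cond}[theorem]{\sc Condition}

\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\fd}{f^{\downarrow}}
\newcommand{\fu}{f^{\uparrow}}
\providecommand{\abs}[1]{\lvert #1\rvert}
\providecommand{\fnorm}[1]{\lVert #1\rVert_\infty}

\begin{document}
\title[The optimal constant in the P\'olya urn model]{The optimal constant in the Beta approximation of the P\'olya urn model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Keywords:} P\'olya urn, Beta distributions, Wasserstein distance, best constants}

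\begin{abstract}
Let $V_n$ be the relative number of red balls among the first $n$ drawings from a P\'olya urn, and let $Z$ have the limiting Beta distribution with parameters $a,b>0$. We prove that, for every $n$, the Wasserstein distance between $V_n$ and $Z$ is at most $\ka(a,b)/n$, where $\ka(a,b)=E\abs{U+(a-(a+b)Z)/2}$ and $U$ is uniform on $[-1/2,1/2]$ and independent of $Z$. For every pair $(a,b)$ this constant is best possible and is attained in the limit $n\to\infty$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}
The convergence of the P\'olya urn to a Beta distribution is one of the classical limit theorems for dependent trials, and it has become a standard test case for quantitative methods. An urn initially holds $ac$ red and $bc$ white balls, and every drawn ball is returned along with $c$ new balls of its colour. Let $S_n$ count the red balls among the first $n$ drawings and put $V_n:=S_n/n$. Then $V_n$ converges in law to $Z\sim\nu_{a,b}$, the Beta distribution with parameters $a$ and $b$. By means of Stein's method of exchangeable pairs, D\"obler obtained the following rate.

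\begin{theorem}[{\cite[Theorem 4.3]{Do12}}]\label{old}
There are constants $C_1,C_2$, depending on $a$ and $b$, such that for all $h$ with two bounded derivatives
\[\bigl|E[h(V_n)]-\nu_{a,b}(h)\bigr|\leq\frac1n\Bigl(C_1\fnorm{h'}\frac{\abs{a-b}+a}{2}+C_2\bigl(\fnorm{h'}+\fnorm{h''}\bigr)\frac{n+a+b-1}{6n}\Bigr).\]
\end{theorem}

A version with explicit constants appeared in \cite{Do15}. Goldstein and Reinert \cite{GR13} dispensed with $h''$. They proved a bound $C(a,b)/n$ for the \textit{Wasserstein distance} $d_W$, which is generated by the $1$-Lipschitz test functions, and showed that the order $1/n$ is correct. Better constants were found by Mijoule, Peccati and Swan \cite{MPS16}, who treat general mixing densities, and a further bound of this form is due to Germain and Swan \cite{GS23}. Janson \cite{Ja20} established the order $1/n$, without explicit constants, for all minimal $L_p$ distances and any number of colours. To our knowledge, the best value of $C(a,b)$ has not been determined.

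A formal argument suggests what this value should be. The law of $S_n$ is a mixture of binomial laws with mean $nZ$ and variance $nZ(1-Z)$. For smooth $h$, Taylor's formula and the Stein identity
\begin{equation}\label{stein}
E\bigl[Z(1-Z)g'(Z)+(a-(a+b)Z)g(Z)\bigr]=0
\end{equation}
of \cite{Do12,GR13} give
\[E[h(V_n)]-E[h(Z)]\approx-\frac1{2n}E\bigl[(a-(a+b)Z)h'(Z)\bigr].\]
On a large scale, therefore, $S_n$ arises from $nZ$ by a shift of $-(a-(a+b)Z)/2$. Rounding to the integers should add an independent error $U$, uniform on $[-1/2,1/2]$. This leads to
\begin{equation}\label{kappa}
\ka(a,b):=E\Bigl|U+\frac{a-(a+b)Z}{2}\Bigr|
\end{equation}
as the limit of $n\,d_W(V_n,Z)$. Our main result, Theorem \ref{main}, shows that no finite $n$ exceeds this limit:
\[\sup_{n\geq1}n\,d_W(V_n,Z)=\lim_{n\to\infty}n\,d_W(V_n,Z)=\ka(a,b)\qquad\text{for all }a,b>0.\]

Like \cite{Ja20}, we work with the monotone coupling instead of a Stein equation. In Section \ref{general} we derive two criteria for the sharp bound which apply to a general class of binomial mixtures. In Section \ref{beta} we verify the first criterion for $a,b\geq1$ and the second for unbounded Beta densities. Section \ref{application} contains the main theorem and a comparison with earlier bounds. The longer proofs are collected in Section \ref{appendix}.

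\section{The general theory}\label{general}
Fix $n\geq1$. Let $X$ have density $f$ on $(0,n)$ and distribution function $F$. For $x\in[0,n]$ let $Y_x$ be binomial with parameters $n$ and $x/n$, and let $S$ have the mixed law $P(S=k)=\int_0^nP(Y_x=k)f(x)dx$. In analogy with \cite{Do12} we put
\[\eta(x):=\frac{x(n-x)}{n},\qquad I:=\eta f,\qquad \ga:=\frac{I'}{f}.\]
The following is assumed throughout.

\begin{cond}\label{cond}
The density $f$ is positive and continuously differentiable on $(0,n)$, we have $I(0+)=I(n-)=0$, and $\ga$ is bounded and strictly decreasing.
\end{cond}

In particular, $E[\ga(X)]=0$. We want to compare $N:=d_W(S,X)$ with $\ka:=E\abs{U+\ga(X)/2}$, where $U$ is independent of $X$. An elementary calculation gives
\begin{equation}\label{huber}
E\abs{U+y}=\max_{\abs{A}\leq1}\Bigl(Ay+\frac{1-A^2}{4}\Bigr)=\begin{cases}\frac14+y^2,&\abs y\leq\frac12,\\ \abs y,&\abs y\geq\frac12.\end{cases}
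\end{equation}

Write $p_k:=P(S=k)$ and $P_k:=P(S\leq k)$. For $0\leq k<n$ let $B_k/n\sim\nu_{k+1,n-k}$. Then $P(Y_x\leq k)=P(B_k>x)$, so that $P_k=E[F(B_k)]$. Define $0=x_{-1}<x_0<\dots<x_n=n$ by $F(x_k)=P_k$. From now on $S$ and $X$ are coupled monotonically, that is, $S=k$ if and only if $x_{k-1}<X\leq x_k$. As is well known,
\[N=E\abs{X-S}=\int_0^n\abs{D(x)}dx,\qquad\text{where }D(x):=P_{\lfloor x\rfloor}-F(x).\]

Our first criterion treats each value of $S$ separately. Put $\Delta(x):=E[X-S;X\leq x]$, and call $k$ \textit{interior} if $x_{k-1}<k<x_k$.

\begin{prop}\label{crit1}
We have $N\leq\ka$ provided that
\begin{enumerate}[{\normalfont (i)}]
\item $f\geq p_k$ on $[x_{k-1},x_k]$ for every interior $k$, and
\item $\Delta(x_k)\leq I(x_k)/2$ for $0\leq k<n$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $p_k^{\pm}:=P(S=k,\ \pm(X-k)>0)$ and $A_k:=(p_k^+-p_k^-)/p_k$. We claim that
\begin{equation}\label{tooth}
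E[\abs{X-k};S=k]\leq A_kE[X-k;S=k]+\frac{1-A_k^2}{4}p_k.
\end{equation}
If $k$ is not interior, then $A_k=\pm1$ and equality holds. If $k$ is interior, (i) gives $e^\pm:=E[(X-k)_\pm;S=k]\leq(p_k^\pm)^2/(2p_k)$. Hence
\[(1-A_k)e^++(1+A_k)e^-\leq\frac{p_k^+p_k^-}{p_k}=\frac{1-A_k^2}4p_k,\]
which is \eqref{tooth}.

Next we show that $A_k\geq A_{k+1}$. This is clear if $x_{k-1}\geq k$ or $x_{k+1}\leq k+1$, so suppose that neither holds. By (i), the interval belonging to an interior index has length at most one. This excludes both $x_k\geq k+1$ and $x_k\leq k$. Thus $k$ and $k+1$ are interior, and (i) yields
\[\frac{1+A_k}2+\frac{1-A_{k+1}}2=\frac{p_k^+}{p_k}+\frac{p_{k+1}^-}{p_{k+1}}\geq(x_k-k)+(k+1-x_k)=1.\]

Both $\Delta$ and $I$ vanish at $0$ and $n$. Summation by parts and (ii) therefore give
\begin{align*}
\sum_{k=0}^nA_kE[X-k;S=k]&=\sum_{k=0}^{n-1}(A_k-A_{k+1})\Delta(x_k)\\
&\leq\frac12\sum_{k=0}^{n-1}(A_k-A_{k+1})I(x_k)=\frac12E[A_S\ga(X)].
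\end{align*}
So $N\leq E[A_S\ga(X)/2+(1-A_S^2)/4]$, which is at most $\ka$ by \eqref{huber}.
\end{proof}

The second criterion treats each interval $[k,k+1]$ separately. Put $\pi(j):=\int_0^jD(x)dx$. Since $E[S]=E[X]$, we have $\pi(0)=\pi(n)=0$. For $r,v\in[0,1]$ let
\[T_r(v):=2\min\bigl(rv,(1-r)(1-v)\bigr),\qquad t_k(r):=\int_0^1T_r(v)f(k+v)dv.\]
Note that $\int_0^1T_r=r(1-r)$ and that $1-2r+T_r'$ equals $1$ on $(0,1-r)$ and $-1$ on $(1-r,1)$. Multiplying $D(k+v)$ by this sign and integrating by parts, we obtain
\begin{equation}\label{cell}
\int_k^{k+1}\abs{D(x)}dx\geq(1-2r)\bigl(\pi(k+1)-\pi(k)\bigr)+t_k(r),
\end{equation}
with equality for $r=r_k:=\min(1,(k+1-x_k)_+)$. The next lemma is proved in the appendix.

\begin{lemma}\label{mono}
We have $r_0\leq r_1\leq\dots\leq r_{n-1}$.
\end{lemma}

For $r\in[0,1]$ define
\[M(r):=E\bigl[(\ga(X)-1+2r)_+\bigr]=\max_{0\leq x\leq n}\bigl(I(x)-(1-2r)F(x)\bigr).\]
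Since $\ga(X)/2+U$ is centered, $\int_0^1M=2E[(\ga(X)/2+U)_+]=\ka$.

\begin{prop}\label{crit2}
Put $H_0(r):=-\int_0^rM$ and $H_n(r):=\int_r^1M$. We have $N\leq\ka$ provided that there are Lipschitz functions $H_1,\dots,H_{n-1}$ on $[0,1]$ with
\begin{align}
t_k(r)&\leq H_{k+1}(r)-H_k(r)&&\text{for }0\leq k<n\text{ and all }r,\label{T}\\
2\pi(j)&\leq M(r)+H_j'(r)&&\text{for }0<j<n\text{ and almost all }r.\label{N}
\end{align}
\end{prop}

\begin{proof}
Inequality \eqref{N} also holds for $j=0$ and $j=n$. Set $r_{-1}:=0$ and $r_n:=1$. We use the equality case of \eqref{cell}, then \eqref{T}, and sum by parts. As $H_0(0)=H_n(1)=0$, this gives
\[N\leq\sum_{j=0}^n\int_{r_{j-1}}^{r_j}\bigl(2\pi(j)-H_j'(r)\bigr)dr.\]
By Lemma \ref{mono} and \eqref{N}, the right hand side is at most $\int_0^1M=\ka$.
\end{proof}

\section{Bounds for Beta distributions}\label{beta}
Now let $X=nZ$ with $Z\sim\nu_{a,b}$. Then $f(x)$ is proportional to $x^{a-1}(n-x)^{b-1}$ and
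\[\ga(x)=a-\varepsilon x,\qquad\varepsilon:=\frac{a+b}{n}.\]
Condition \ref{cond} holds and $\ka=\ka(a,b)$. We will twice need the following case of the inequality between geometric and arithmetic means: for $x,y\in(0,n)$ and $z=x/n$,
\begin{equation}\label{amgm}
\Bigl(\frac yx\Bigr)^{z}\Bigl(\frac{n-y}{n-x}\Bigr)^{1-z}\leq1.
\end{equation}

\begin{prop}\label{bounded}
If $a,b\geq1$, then (i) and (ii) of Proposition \ref{crit1} hold.
\end{prop}

\begin{proof}
We begin with (i). As a function of $F(x)$, the quantity $xf(x)$ has the decreasing derivative $a-(b-1)x/(n-x)$, so it is concave. The same is true of $(n-x)f(x)$. Since $E[F(B_k)]=F(x_k)$, Jensen's inequality shows for $0\leq k<n$ that
\begin{align*}
(k+1)p_{k+1}&=E[B_kf(B_k)]\leq x_kf(x_k),\\
(n-k)p_k&=E[(n-B_k)f(B_k)]\leq(n-x_k)f(x_k).
\end{align*}
For interior $k$ it follows that $p_k\leq f(x_{k-1})$ and $p_k\leq f(x_k)$. As $f$ is log-concave, this proves (i).

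For (ii) we must show that $m(a,b):=\max_{0\leq k<n}\Delta(x_k)/I(x_k)$ is at most $1/2$. First let $b=1$. Then $P_k=\prod_{i=k+1}^ni/(i+a)$ and, by induction, $E[S;S\leq k]=akP_k/(a+1)$. Hence
\[\Delta(x_k)=\frac a{a+1}(x_k-k)P_k,\qquad I(x_k)=a\Bigl(1-\frac{x_k}n\Bigr)P_k.\]
The function $v\mapsto1/(i+v)$ is convex, so its mean over $[0,a]$ is at least its mean over $[\frac{a-1}2,\frac{a+1}2]$. Therefore
\[\frac{x_k}n=\prod_{i=k+1}^n\Bigl(1+\frac ai\Bigr)^{-1/a}\leq\prod_{i=k+1}^n\frac{i+(a-1)/2}{i+(a+1)/2}=\frac{k+(a+1)/2}{n+(a+1)/2},\]
which is equivalent to $\Delta(x_k)\leq I(x_k)/2$. The case $a=1$ follows by reflection.

We reduce the general case to these two by a maximum principle in the parameters. For $x\in[x_{j-1},x_j]$ we have $E[S;X\leq x]=jF(x)-E[(j-S)_+]$, and thus
\begin{equation}\label{delta}
\Delta(x)=\int_0^xE[(Y_y-j)_+]f(y)dy+\int_x^nE[(j-Y_y)_+]f(y)dy.
\end{equation}
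In particular $m(a,b)>0$. On each $[x_{j-1},x_j]$ the function $\Delta$ is convex in $F(x)$, while $I$ is concave in $F(x)$. So $\Delta\leq m(a,b)I$ on all of $[0,n]$.

Let $a,b>1$, let $x=x_k$ attain $m(a,b)$, and put $z:=x/n$. We mark with a tilde all objects belonging to the parameters $\tilde a:=a-\delta z$ and $\tilde b:=b-\delta(1-z)$. For small $\delta>0$, continuity gives $x\in[\tilde x_{j-1},\tilde x_j]$ with $j=k$ or $j=k+1$. For this $j$, formula \eqref{delta} holds for both pairs of parameters. Its kernel is nonnegative, and $f(y)/f(x)\leq\tilde f(y)/\tilde f(x)$ by \eqref{amgm}. Hence
\[m(a,b)=\frac{\Delta(x)}{\eta(x)f(x)}\leq\frac{\tilde\Delta(x)}{\eta(x)\tilde f(x)}\leq m(\tilde a,\tilde b).\]
Now maximize the continuous function $m$ over a triangle $\{a,b\geq1,\ a+b\leq s\}$ and choose a maximizer with the least value of $a+b$. By the last display it satisfies $\min(a,b)=1$, so the maximum is at most $1/2$.
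\end{proof}

If a parameter is smaller than one, hypothesis (ii) can fail, and we use Proposition \ref{crit2} instead. For the rest of this section assume that
\begin{equation}\label{range}
a<1,\qquad b\neq1,\qquad n\geq2.
\end{equation}
We split off the monotone parts of $f$. If $b>1$, then $f$ is decreasing and we put $\fd:=f$ and $\fu:=0$. If $b<1$, then $f$ is convex with a minimum point $x_*\in(0,n)$, and we put
\[\fd:=(f-f(x_*))1_{(0,x_*]},\qquad\fu:=(f-f(x_*))1_{[x_*,n)}.\]
In both cases $f-\fd-\fu$ is a nonnegative constant, and
\begin{equation}\label{reg}
(n-x)\abs{(\fd)'(x)}\quad\text{is nonincreasing}.
\end{equation}
For $b<1$ this follows from convexity. For $b>1$ the expression equals $f(x)\bigl((1-a)(n-x)/x+b-1\bigr)$.

Define a Lipschitz function $C$ on $[0,1]$ by
\[C(r):=\begin{cases}0,&r\leq\frac15,\\[2pt] \frac19\bigl(r^2-\frac1{25}\bigr),&\frac15\leq r\leq\frac12,\\[2pt] \frac7{300}+\frac1{18}(2r-1)-\frac5{72}(2r-1)^2,&r\geq\frac12.\end{cases}\]
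It satisfies $0\leq C\leq31/900$. For $0<j<n$ let
\begin{equation}\label{H}
H_j(r):=r(1-r)F(j)-C(r)\fd(j)+C(1-r)\fu(j).
\end{equation}

\begin{prop}\label{propT}
Under \eqref{range}, the functions \eqref{H} satisfy \eqref{T}.
\end{prop}

\begin{prop}\label{propN}
Under \eqref{range}, the functions \eqref{H} satisfy \eqref{N}.
\end{prop}

Both proofs are given in the appendix. For $b<1$ they exploit the reflection $x\mapsto n-x$. It interchanges $a$ with $b$ and $\fd$ with $\fu$, and it replaces $H_j(r)$ by $r(1-r)-H_{n-j}(1-r)$ for $0\leq j\leq n$. The systems \eqref{T} and \eqref{N} are invariant under it.

\section{Application to the P\'olya urn model}\label{application}
The number $S_n$ of drawn red balls has the law of $S$ for $X=nZ$; see, for example, \cite[Section 4]{Do12}. We use this as the definition of $S_n$ for arbitrary real $a,b>0$. Then $N=n\,d_W(V_n,Z)$.

\begin{theorem}\label{main}
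Let $a,b>0$ and let $\ka(a,b)$ be given by \eqref{kappa}. For every $n\geq1$ and every Lipschitz function $h$ on $[0,1]$,
\[\bigl|E[h(V_n)]-\nu_{a,b}(h)\bigr|\leq\frac{\ka(a,b)}{n}\fnorm{h'}.\]
Moreover, $\lim_{n\to\infty}n\,d_W(V_n,Z)=\ka(a,b)$. Thus the constant cannot be lowered for any pair $(a,b)$.
\end{theorem}

\begin{proof}
The first assertion says that $N\leq\ka$. For $n=1$, the coupling in which $S_1$ is Bernoulli with mean $Z$, given $Z$, shows that $N\leq2E[Z(1-Z)]$. This is at most $\ka$, as one sees by choosing $A=1-2Z$ in \eqref{huber} and applying \eqref{stein}.

Let $n\geq2$. For $a,b\geq1$ we combine Propositions \ref{crit1} and \ref{bounded}. Otherwise we may assume $a<1$ by symmetry, and $b\neq1$ by continuity in $b$. Then Propositions \ref{crit2}, \ref{propT} and \ref{propN} apply.

For the limit, let $A:[0,1]\to[-1,1]$ be continuously differentiable with primitive $h$. Apply \eqref{cell} with $1-2r=A(k/n)$ and sum over $k$. Since $\int_0^n\abs D\leq\ka$, the first terms add up to
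\[\int_0^nA(x/n)D(x)dx+O(1/n)=-n\bigl(E[h(V_n)]-E[h(Z)]\bigr)+O(1/n).\]
By Voronovskaya's theorem for Bernstein polynomials \cite{Lo53} and \eqref{stein}, this converges to
\[-\tfrac12E[Z(1-Z)A'(Z)]=\tfrac12E[(a-(a+b)Z)A(Z)].\]
The terms $t_k$ add up to an expression converging to $E[1-A(Z)^2]/4$. Indeed, this would follow from Riemann sums if the density of $Z$ were continuous on $[0,1]$, and it extends to every density by approximation in $L^1$, because $T_r$ is bounded. Hence
\[\liminf_{n\to\infty}N\geq E\Bigl[A(Z)\frac{a-(a+b)Z}2+\frac{1-A(Z)^2}4\Bigr].\]
By \eqref{huber}, the supremum of the right hand side over $A$ is $\ka(a,b)$.
\end{proof}

\begin{cor}\label{explicit}
Let $\sigma^2:=ab/(a+b+1)$. For all $a,b>0$ and $n\geq1$,
\[d_W(V_n,Z)\leq\frac1n\min\Bigl(\frac{1+\sigma^2}4,\ \frac12\sqrt{\sigma^2+\tfrac13}\Bigr).\]
For $a,b\leq1$ the optimal constant is exactly $(1+\sigma^2)/4$.
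\end{cor}

\begin{proof}
The variable $a-(a+b)Z$ is centered, has variance $\sigma^2$ and takes its values in $[-b,a]$. Now use \eqref{huber} and the Cauchy--Schwarz inequality.
\end{proof}

The comparison functions from the proof of Lemma \ref{mono} also yield an almost sure bound, whose proof is in the appendix.

\begin{prop}\label{infty}
Under the monotone coupling, $-\max(b,1)\leq nZ-S_n\leq\max(a,1)$.
\end{prop}

\begin{remark}
\begin{enumerate}[(a)]
\item For $a=b=1$ the optimal constant is $1/3$, while the constant from \cite{MPS16} is about $1.89$.
\item For $a=b=1/2$, the variable $2S_n$ has the law of the last return to zero of a simple random walk of length $2n$. The bound $27/(2n)+8/n^2$ in the arcsine law \cite[Theorem 1.2]{GR13} can thus be replaced by $9/(32n)$, and this constant is optimal.
\item In \cite[Section 1]{Ja20} it is conjectured that the constant in the minimal $L_\infty$ bound can be chosen uniformly over parameters in $[1/2,2]$. Proposition \ref{infty} confirms this for two colours. We do not claim that its constants are sharp.
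\item Our proof relies on the mixture representation of $S_n$. It does not improve the bounds for general exchangeable pairs in \cite{Do12,Do15}.
\end{enumerate}
\end{remark}

\section{Appendix}\label{appendix}
For real $A$ we put
\[u_A(x):=\Bigl(\frac x{n-x}\Bigr)^A,\qquad f_A:=\frac{u_A}\eta.\]
Since $u_A'=Af_A$, the function $f_A$ plays the role of a density whose coefficient $\ga$ is constantly equal to $A$. Moreover,
\begin{equation}\label{null}
\Bigl(\frac f{f_A}\Bigr)'=\Bigl(\frac I{u_A}\Bigr)'=\frac{(\ga-A)f}{u_A}.
\end{equation}
Let $F_A$ be a primitive of $f_A$ and put $\Phi:=F\circ F_A^{-1}$. By \eqref{null}, $\Phi''(F_A(x))$ has the sign of $\ga(x)-A$. Let $L_A(t):=(\Gamma(t+A)/\Gamma(t))^{1/A}$, extended to $A=0$ by continuity. For $-k-1<A<n-k$ define $y_k=y_k(A)$ by $F_A(y_k)=E[F_A(B_k)]$. A Beta integral gives
\begin{equation}\label{yk}
y_k=\frac{n\lambda_k}{\lambda_k+\mu_k},\qquad\lambda_k:=L_A(k+1),\quad\mu_k:=L_{-A}(n-k).
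\end{equation}

\subsection{Proofs from Sections \ref{general} and \ref{application}}
We use one result on the Gamma function, due to Elezovi\'c, Giordano and Pe\v{c}ari\'c \cite[Theorem 1]{EGP00}: \textit{for $\abs A<1$, the function $L_A(t)-t$ is decreasing on $[1,\infty)$.} By Stirling's formula its limit is $(A-1)/2$.

\begin{proof}[Proof of Lemma \ref{mono}]
It suffices to show, for $0\leq k\leq n-2$ and $\theta\in(0,1)$, that $x_k\leq k+\theta$ implies $x_{k+1}\leq k+1+\theta$. By \eqref{yk}, $y_k(A)$ tends to $k$ as $A\to-1$ and to $k+1$ as $A\to1$. So we may fix $A\in(-1,1)$ with $y_k=k+\theta$. The cited result gives $\lambda_{k+1}-\lambda_k\leq1$, $\mu_k-\mu_{k+1}\leq1$ and $\lambda_{k+1}+\mu_{k+1}\geq n$. Hence
\[y_{k+1}-y_k=n\,\frac{(\lambda_{k+1}-\lambda_k)\mu_k+\lambda_k(\mu_k-\mu_{k+1})}{(\lambda_k+\mu_k)(\lambda_{k+1}+\mu_{k+1})}\leq1.\]

It remains to see that $x_k\leq y_k$ implies $x_{k+1}\leq y_{k+1}$. This is a variation diminishing argument in the sense of \cite{Ka68}. Let $W_k:=F_A(B_k)$. Taylor's formula gives
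\[F(x_k)-F(y_k)=E[\Phi(W_k)]-\Phi(E[W_k])=\int\Phi''(v)w_k(v)dv,\]
where $w_k(v):=E[(v-W_k)_+]$ for $v\leq E[W_k]$ and $w_k(v):=E[(W_k-v)_+]$ otherwise. The likelihood ratio of $W_{k+1}$ with respect to $W_k$ is increasing, and this property is preserved by integration over lower tails or over upper tails. So $w_{k+1}/w_k$ increases to the left of $E[W_k]$ and to the right of $E[W_{k+1}]$. Between these points it increases as well, since $w_{k+1}$ increases and $w_k$ decreases there.

If $\Phi''$ has constant sign, the implication is clear. Otherwise $\Phi''$ changes sign once, from positive to negative, at some point $v_0$. Then
\[\int\Phi''w_{k+1}\leq\frac{w_{k+1}(v_0)}{w_k(v_0)}\int\Phi''w_k\leq0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{infty}]
By symmetry it is enough to prove $x_k\leq k+A$ for $A:=\max(a,1)$, and we may assume that $k+A<n$. Since $\ga\leq A$, the function $\Phi$ is concave, and Jensen's inequality gives $x_k\leq y_k(A)$. The convexity of $\log\Gamma$ and $A\geq1$ yield $\lambda_k\leq k+A$ and $\mu_k\geq n-k-A$. Now apply \eqref{yk}.
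\end{proof}

\subsection{Proofs from Section \ref{beta}}
From now on $\theta:=1-r$. We put
\[K_r(v):=\int_0^v(T_r-r\theta)=\begin{cases}rv(v-\theta),&v\leq\theta,\\ \theta(1-v)(v-\theta),&v\geq\theta.\end{cases}\]

\begin{lemma}\label{tent}
Let $\varphi\geq0$ be nonincreasing, integrable and continuously differentiable on $(0,1)$, and suppose that $(1-v)\abs{\varphi'(v)}$ is nonincreasing. Then, with the convention $0\cdot\infty=0$,
\[\int_0^1(T_r-r\theta)\varphi=\int_0^1K_r\abs{\varphi'}\leq C(r)\bigl(\varphi(0+)-\varphi(1-)\bigr).\]
\end{lemma}

\begin{proof}
The identity is an integration by parts. For the inequality we may assume $0<r<1$. The function $(1-v)\abs{\varphi'(v)}$ is a positive mixture of indicators of intervals $(0,w)$, so it suffices to prove
\[J(w):=\int_0^w\frac{K_r(v)}{1-v}dv\leq C(r)\log\frac1{1-w},\qquad0<w<1.\]
We have $J\leq0$ on $[0,\theta]$. For $w\geq\theta$ let $t:=(w-\theta)/r\leq w$. Then $J(w)=J(\theta)+t^2\theta r^2/2\leq t^2J(1)$. Thus $J(w)\leq w^2J(1)_+$ for all $w$. Integration gives
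\[J(1)=r\theta\Bigl(\frac{r\log(1/r)}{1-r}-\frac12\Bigr).\]
The fraction $r\log(1/r)/(1-r)$ equals $\int_0^1r\,(r+(1-r)v)^{-1}dv$ and hence is concave in $r$. Its tangent at $r=1/2$ shows that the bracket is at most $(4\log2-2)(r-\frac14)$, where $4\log2-2<\frac79$. Furthermore, $\log\frac1{1-w}-\frac73w^2\geq0$: this function vanishes at $0$, and at its only local minimum in $(0,1)$, the point $w=\frac12+28^{-1/2}$, it exceeds $0.05$. Altogether,
\[J(w)\leq\tfrac13r\theta\bigl(r-\tfrac14\bigr)_+\log\frac1{1-w}.\]
It remains to compare the coefficient with $C(r)$. For $\frac14\leq r\leq\frac12$ we use $r\theta\leq\frac14$ and
\[C(r)-\tfrac1{12}\bigl(r-\tfrac14\bigr)=\tfrac19\Bigl(\bigl(r-\tfrac38\bigr)^2+\tfrac3{64}-\tfrac1{25}\Bigr)>0.\]
For $y:=2r-1\in[0,1]$ we have $(1-2y)(2-3y)\geq-\frac1{24}$, and so
\[C(r)-\tfrac13r\theta\bigl(r-\tfrac14\bigr)=\frac1{400}+\frac{y(1-2y)(2-3y)}{144}>0.\qedhere\]
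\end{proof}

\begin{proof}[Proof of Proposition \ref{propT}]
By \eqref{reg}, Lemma \ref{tent} applies to $\fd(k+v)$. Since $T_r(v)=T_\theta(1-v)$, it also applies, with $\theta$ in place of $r$, to the convex function $\fu(k+1-v)$. Adding the two bounds proves \eqref{T} for $1\leq k\leq n-2$.

Let $k=n-1$. If $b>1$, the same argument works, because $f(n)=0$ and $H_n(r)\geq\int_r^1(2s-1)ds=r\theta$. If $b<1$, reflection reduces this case to $k=0$.

So let $k=0$ and $\varphi:=\fd$. After applying Lemma \ref{tent} to the part $\fu$, we are left with the task of proving
\begin{equation}\label{first}
\int_0^rM-\int_0^1K_r\abs{\varphi'}\geq C(r)\varphi(1).
\end{equation}
For $r\leq\frac15$ this follows from $M\geq0$, $C(r)=0$ and Lemma \ref{tent}. Let $r>\frac15$. The definition of $M$ gives $\int_0^rM\geq r(I(x)-\theta F(x))$ for every $x$. We average over $x\in(0,\frac25)$ and use $\eta(x)\geq x-x^2/2$ to obtain
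\[\int_0^rM\geq r\int_0^{2/5}\ell f,\qquad\ell(x):=\tfrac52(1+\theta)x-\tfrac54x^2-\theta.\]
On $(0,\frac25)$ the function $\ell$ is increasing, with integral $c_0:=\frac r5-\frac2{75}>0$. As $f-\varphi$ is nonnegative and nondecreasing, $\int_0^{2/5}\ell(f-\varphi)\geq0$. After an integration by parts, the left hand side of \eqref{first} is therefore at least
\[rc_0\varphi(1)+r\int_0^1Q\abs{\varphi'},\qquad Q(v):=\int_0^{\min(v,2/5)}\ell-\frac{K_r(v)}r.\]
Here $rc_0\geq C(r)$. Indeed, for $r\leq\frac12$ the difference is $(20r^2-6r+1)/225>0$, and for $r\geq\frac12$ we have $rc_0\geq\frac{11}{300}>\frac{31}{900}$.

Finally, we show that $\int_0^1Q\abs{\varphi'}\geq0$. Since $-K_r(v)/r\geq v(\theta-v)$ for all $v$, we have
\[Q(v)\geq\bigl(\tfrac1{12}+\tfrac54\theta\bigr)v^2\qquad\text{for }v\leq\tfrac25.\]
For $v>\frac25$ we have $Q(v)\geq c_0$ if $v\leq\theta$, and otherwise
\[Q(v)\geq c_0-\frac{r\theta}4=\frac{r^2}4-\frac r{20}-\frac2{75}.\]
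Hence $Q\geq0$ if $r\geq\frac12$. If $r<\frac12$, then $Q$ can be negative only on $[\theta,1]$, and
\[\int_0^{2/5}Q\geq\frac{17}{1125},\qquad\int_\theta^1Q_-\leq r\Bigl(\frac2{75}+\frac r{20}-\frac{r^2}4\Bigr)_+\leq\frac4{675},\]
the last maximum being attained at $r=\frac4{15}$. By \eqref{reg} and $n\geq2$ we have $\abs{\varphi'(v)}\geq\frac12\abs{\varphi'(v')}$ for $v<v'\leq1$. Since $\frac{17}{1125}>\frac8{675}$, the claim follows.
\end{proof}

We turn to Proposition \ref{propN}. Fix an integer $0<j<n$ and let $z:=j/n$. Then $\pi(j)=\int_0^ngf$, where
\[g(x):=E[(j-Y_x)_+]-(j-x)_+=E[(B_{j-1}-x)_+]-(j-x)_+\geq0.\]
The function $g$ vanishes to at least second order at $0$ and at $n$. For $\alpha,\alpha'\geq-1$ we may thus define
\[\beta(\alpha,\alpha'):=2\int_0^ng(x)\Bigl(\frac xj\Bigr)^{\alpha-1}\Bigl(\frac{n-x}{n-j}\Bigr)^{\alpha'-1}dx-\eta(j).\]
This is a convex function of $(\alpha,\alpha')$, and $2\pi(j)-I(j)=\beta(a,b)f(j)$.

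\begin{lemma}\label{corners}
For $n\geq2$ we have $\beta(-1,1)\leq\frac16$ and
\begin{align*}
\beta(1,1)&\leq-\tfrac23z(1-z),&\beta(0,1)&\leq-\tfrac3{20}(1-z^2),\\
\beta(1,0)&\leq-\tfrac3{20}z(2-z),&\beta(0,0)&\leq-\tfrac3{20}(1-z+z^2)\leq-\tfrac19.
\end{align*}
\end{lemma}

\begin{proof}
Since $E[B_{j-1}]=j$, we have $\int g\Psi''=E[\Psi(B_{j-1})]-\Psi(j)$ for convex $\Psi\in C^2(0,n)$. The choice $\Psi(x)=x^2$ gives $\beta(1,1)=-z(1-z)n/(n+1)$. The choices $-\log x$ and $x\log x$ give
\[\beta(-1,1)=-\beta(0,1)=2j^2\sum_{i=j}^{n-1}\delta_i,\]
where
\[\delta_i:=\frac1{2i}+\frac1{2(i+1)}-\log\Bigl(1+\frac1i\Bigr)=\int_0^1\frac{v(1-v)}{(i+v)^3}dv.\]
Let $d_i:=\frac16\int_0^1(i+v)^{-3}dv=\frac1{12}(i^{-2}-(i+1)^{-2})$. The convexity of $(i+v)^{-3}$ shows that $\frac16(i+\frac12)^{-3}\leq\delta_i\leq d_i$. For $i\geq2$ the lower bound gives $\delta_i/d_i\geq(1-(2i+1)^{-2})^2>0.9$, and $\delta_1/d_1=12-16\log2>0.9$ as well. Summing over $i$ yields the bounds on $\beta(-1,1)$ and $\beta(0,1)$. The bound on $\beta(1,0)$ follows by reflection. Finally, partial fractions give $\beta(0,0)=(1-z)\beta(0,1)+z\beta(1,0)$.
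\end{proof}

With $A:=1-2r$ we put
\[G(A):=M(r)-I(j)+AF(j)=\int_j^n(\ga-A)_+f+\int_0^j(A-\ga)_+f\geq0.\]

\begin{lemma}\label{negative}
For $-1\leq A\leq0$ we have $\beta(a,b)f(j)-G(A)\leq\bigl(-\frac19+\frac5{18}\abs A\bigr)f(j)$.
\end{lemma}

\begin{proof}
Integrate \eqref{null} from $j$ to $x$, multiply by $2g(x)f_A(x)$ and integrate over $x$. This gives
\[\beta(a,b)f(j)=\beta(A,-A)f(j)+\int_j^n\omega_+(\ga-A)f+\int_0^j\omega_-(A-\ga)f,\]
where
\[\omega_+(y):=\frac2{u_A(y)}\int_y^ngf_A,\qquad\omega_-(y):=\frac2{u_A(y)}\int_0^ygf_A.\]
By convexity and Lemma \ref{corners}, $\beta(A,-A)\leq-\frac19(1-\abs A)+\frac16\abs A$. It therefore suffices to prove that $\omega_+\leq1$ on $(j,n)$ and $\omega_-\leq1$ on $(0,j)$.

As $u_A$ is nonincreasing, $\omega_+\leq2\int_0^ng/\eta=1+\beta(0,0)/\eta(j)\leq1$. For $x\leq y\leq j$ we have $u_A(x)/u_A(y)\leq u_{-1}(x)/u_{-1}(j)$, and hence
\[\omega_-(y)\leq\frac{j^2}{\eta(j)}\int_0^j\frac{2g(x)}{x^2}dx.\]
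To bound this integral, let $q(x):=E[(Y_x-j)_+(Y_x-j+1)]$. The identity $x\frac d{dx}E[\psi(Y_x)]=E[Y_x(\psi(Y_x)-\psi(Y_x-1))]$ shows for $x\leq j$ that
\[xq'(x)-q(x)=E[(Y_x-j)_+(Y_x+j-1)]\geq2jE[(Y_x-j)_+]=2jg(x).\]
Thus $(q(x)/x)'\geq2jg(x)/x^2$, and the integral is at most $q(j)/j^2$. A product of two consecutive integers is nonnegative, so $q(j)\leq E[(Y_j-j)(Y_j-j+1)]=\eta(j)$. This proves $\omega_-\leq1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propN}]
By reflection we may assume that $j\leq x_*$ if $b<1$. Then $\fu(j)=0$. With $\rho:=\fd(j)/f(j)\in[0,1]$, inequality \eqref{N} becomes
\begin{equation}\label{goal}
\beta(a,b)-\frac{G(A)}{f(j)}\leq-\rho\,C'(r).
\end{equation}
We first show that
\begin{equation}\label{betaab}
\beta(a,b)\leq-\frac\rho8\bigl(1-\ga(j)\bigr)\qquad\text{if }b<1\text{ or }\ga(j)>0.
\end{equation}

Let $b<1$. Then $f(x_*)/f(j)\geq(j/x_*)^{1-a}\geq z$, so $\rho\leq1-z$. Since $\ga(j)=a(1-z)-bz$, the function $\beta(a,b)+\frac18(1-z)(1-\ga(j))$ is convex in $(a,b)$. At the corners $(1,1)$, $(0,1)$, $(1,0)$ and $(0,0)$ of the unit square, $1-\ga(j)$ equals $2z$, $1+z$, $z$ and $1$, respectively. By Lemma \ref{corners} the function is nonpositive at all four corners, and \eqref{betaab} follows.

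Let $b>1$ and $\ga(j)>0$. Put $\alpha:=a-(b-1)z/(1-z)$, so that $\ga(j)=\alpha(1-z)-z$. Then $z/(1-z)<\alpha<1$ and $z<\frac12$. By \eqref{amgm}, convexity and Lemma \ref{corners},
\[-\beta(a,b)\geq-\beta(\alpha,1)\geq\tfrac23\alpha z(1-z)+\tfrac3{20}(1-\alpha)(1-z^2).\]
The right hand side minus $\frac18(1-\ga(j))$ is affine in $\alpha$. Its values at $\alpha=1$ and $\alpha=z/(1-z)$ are $z(\frac5{12}-\frac23z)$ and $\frac1{40}-\frac3{20}z+\frac{11}{30}z^2$. Both are positive, which completes the proof of \eqref{betaab}.

We now prove \eqref{goal} by distinguishing three cases.

\textit{Case 1: $A<0$.} Here $-C'(r)=-\frac19+\frac5{18}\abs A$. Lemma \ref{negative} gives \eqref{goal} if $\rho=1$ or $C'(r)\geq0$. In the remaining situation $b<1$ and the right hand side of \eqref{goal} is nonnegative, while $\beta(a,b)\leq0$ by \eqref{betaab}.

\textit{Case 2: $A\geq0$ and $\ga(j)\leq0$.} Here $G(A)\geq G(0)$. By Lemma \ref{negative} the left hand side of \eqref{goal} is at most $-\frac19$, and we have $0\leq C'(r)\leq\frac19$.

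\textit{Case 3: $A\geq0$ and $\ga(j)>0$.} We claim that
\[G(A)\geq\tfrac19\bigl(\ga(j)-\tfrac\varepsilon8-A\bigr)_+f(j).\]
Suppose that the bracket, which equals $\ga(j+\frac18)-A$, is positive. Then $I$ increases on $[j,j+\frac18]$, so $f(x)\geq f(j)j/x\geq\frac89f(j)$ there. Integrating $(\ga-A)f$ over this interval proves the claim. Next, $1-\ga(j)=1-a+\varepsilon j\geq\varepsilon$. Together with \eqref{betaab} and $\rho\leq1$ we obtain
\[\beta(a,b)-\frac{G(A)}{f(j)}\leq-\rho\Bigl(\frac{1-A}9+\frac{1-\ga(j)-\varepsilon}{72}\Bigr)\leq-\rho\,\frac{1-A}9.\]
Since $C'(r)\leq\frac29r=\frac19(1-A)$ for $r\leq\frac12$, this is the desired bound.
\end{proof}

\end{document}
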